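\documentclass[10pt,oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{againinner}{\againname}
\newcommand{\againname}{}
\newenvironment{again}[1]{\renewcommand{\againname}{#1}\begin{againinner}}{\end{againinner}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\en}{\operatorname{en}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The trisection genus of spun 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier showed that the spin and the twisted-spin of a 3--manifold of Heegaard genus $g$ have trisections of genus $3g$. We show that this bound is not sharp. For every connected sum of Seifert manifolds, both 4--manifolds have trisection genus exactly three times the rank of the fundamental group, which can be as small as $2g$. The same formula holds for an arbitrary 3--manifold after summing with enough lens spaces. For spins, we replace the Heegaard genus in Meier's bound by an Andrews--Curtis invariant, and we use this to lower the bound by a definite factor for a sequence of closed hyperbolic 3--manifolds.
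\end{abstract}

\maketitle

\section{Outline}\label{sec:outline}

Gay and Kirby proved that every closed, oriented, smooth 4--manifold $X$ can be trisected~\cite{GK}. The least genus of a trisection is the \emph{trisection genus} $g(X)$. One of the few large families for which small trisections are known is due to Meier~\cite[Theorem~1.2]{Meier}: if a closed, connected, orientable 3--manifold $M$ has a Heegaard splitting of genus $k$, then its spin $\Ss(M)$ and its twisted-spin $\Ss^*(M)$ have $(3k,k)$--trisections. These trisections have since been used to produce inequivalent trisections of one manifold~\cite{Isl}, have been generalized to open books~\cite{KS} and to higher dimensions~\cite{Dissler}, and play a central part in the classification problem in genus three~\cite{AZ}. This paper asks when they are minimal, and builds smaller ones.

Write $g(M)$ for the Heegaard genus of $M$ and $r(M)$ for the rank of $\pi_1(M)$. Meier's theorem and an Euler characteristic count~\cite{Meier,CT} give
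\begin{equation}\label{eq:known}
3r(M)\le g(X)\le 3g(M)\qquad\text{for } X=\Ss(M)\text{ and }X=\Ss^*(M).
\end{equation}
The two ends can differ. Manifolds with $r(M)<g(M)$ were found among Seifert manifolds by Boileau and Zieschang~\cite{BZ}, among graph manifolds by Schultens and Weidmann~\cite{SW}, and among hyperbolic manifolds by Li~\cite{Li}. We know of no earlier improvement of the upper bound in~\eqref{eq:known}. The best one could hope for is the following.

\begin{question}\label{q:main}
Is $g(\Ss(M))=g(\Ss^*(M))=3r(M)$ for every closed, connected, orientable 3--manifold $M$?
\end{question}

Our first result replaces $g(M)$ by the \emph{extended Nielsen genus} $\en(M)$ of Craggs (see~\cite{Mont}). This is the least number of generators in a presentation that is stably Andrews--Curtis equivalent to one coming from a Heegaard splitting of $M$. It satisfies $r(M)\le\en(M)\le g(M)$.

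\begin{theorem}\label{thm:en}
The spin $\Ss(M)$ admits a $(3k,k)$--trisection with $k=\en(M)$.
\end{theorem}

Next, we answer Question~\ref{q:main} for all Seifert manifolds.

\begin{theorem}\label{thm:seifert}
Suppose that each prime summand of $M$ is Seifert fibered or has rank equal to its Heegaard genus. Then $g(\Ss(M))=g(\Ss^*(M))=3r(M)$.
\end{theorem}

In particular, for every $n\ge1$ there are infinitely many $M$ for which the upper bound in~\eqref{eq:known} is $9n$, while both trisection genera are $6n$. A proportional saving also occurs for hyperbolic manifolds.

\begin{theorem}\label{thm:hyp}
There are a constant $c<3$ and closed hyperbolic 3--manifolds $M$ of arbitrarily large Heegaard genus such that $g(\Ss(M))\le c\,g(M)$.
\end{theorem}

With no hypothesis on $M$, the formula in Question~\ref{q:main} holds in two stable senses.

\begin{theorem}\label{thm:stable}
Let $M$ be a closed, connected, orientable 3--manifold.
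\begin{enumerate}
\item If $L$ is a connected sum of at least $3g(M)$ lens spaces, then
$$g(\Ss(M\#L))=g(\Ss^*(M\#L))=3r(M\#L).$$
\item For every $n\ge1$,
$$3n\,r(M)\le g(\Ss(\#^nM))\le 3n\,r(M)+3\bigl(g(M)-r(M)\bigr).$$
\end{enumerate}
\end{theorem}

We do not settle Question~\ref{q:main} in general. However, by Theorem~\ref{thm:stable}, any counterexample would show that trisection genus is not additive under connected sum (Corollary~\ref{cor:add}).

All of our trisections are built by surgery on loops, using the following statement. Here $\pi_1(X_1)$ is the free fundamental group of the first sector of the trisection.

\begin{theorem}\label{thm:loop}
Suppose that $X$ has a $(g;k_1,k_2,k_3)$--trisection, and let $X'$ be obtained by surgery on a loop $\ell\subset X$, with either framing.
\begin{enumerate}
\item $X'$ has a $(g+2;k_1,k_2,k_3)$--trisection.
\item If $\ell$ is represented by a primitive element of $\pi_1(X_1)$, then $X'$ has a $(g+1;k_1-1,k_2,k_3)$--trisection.
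\end{enumerate}
\end{theorem}

Several ingredients have close precedents. A diagrammatic form of Theorem~\ref{thm:loop}(1), for a loop drawn on the central surface as a union of three arcs, comes from work of Aranda and Moeller~\cite{AM} and Aranda and Zupan~\cite[Section~5]{AZ}. Aranda used tunnel numbers of links to realize the lower bound of Chu and Tillmann for every finitely presented group~\cite{Aranda}. We prove part~(1) from scratch, as a consequence of part~(2). Keeping track of the generators carried by the three sectors is an idea of Islambouli~\cite{Isl}. The link between presentations and 5--dimensional handlebodies is that of Andrews and Curtis~\cite{AC}. Montesinos showed that $\en(M)<g(M)$ for one of the Boileau--Zieschang manifolds~\cite{Mont}, and Proposition~\ref{prop:specialspin} extends this to the whole family in the form $\en(M)=r(M)$. Finally, trisections of circle bundles over 3--manifolds were obtained from open books by Kegel and Schm\"aschke~\cite{KS}. Proposition~\ref{prop:bundle} is a construction of that kind, with the parameters that we need.

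\subsection*{Organization}
Section~\ref{sec:back} collects background on spinning, trisections, presentations and Seifert manifolds. Section~\ref{sec:proofs} proves Theorem~\ref{thm:loop} and then deduces Theorems~\ref{thm:en}, \ref{thm:hyp}, \ref{thm:stable} and~\ref{thm:seifert}, in that order. Section~\ref{sec:cor} contains corollaries, an example, and a discussion of what remains open.

\section{Background}\label{sec:back}

Manifolds are smooth, compact and orientable, and $N(\cdot)$ denotes a regular neighborhood. Lens spaces have nontrivial finite fundamental group.

\subsection{Spun 4--manifolds}

Let $M^\circ$ be the complement of an open ball in $M$, let $\rho_\theta$ be the rotation of $S^2$ through the angle $\theta$ about a fixed axis, and let $\tau(x,\theta)=(\rho_\theta x,\theta)$. Then
$$\Ss(M)=\partial(M^\circ\times D^2),\qquad \Ss^*(M)=(M^\circ\times S^1)\cup_\tau(S^2\times D^2).$$
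Both have Euler characteristic two and fundamental group $\pi_1(M)$.

\emph{Surgery} on a loop in a 4--manifold replaces its neighborhood $S^1\times B^3$ by $D^2\times S^2$. There are two framings, and every gluing is equivalent to one of them~\cite{Gluck}. Homotopic collections of loops in a 4--manifold are isotopic. By results of Pao and Plotnick, the spin and the twisted-spin of a lens space are each obtained by surgery on a loop in $S^1\times S^3$; see~\cite[Proposition~2.3 and Corollary~2.4]{Meier}. The next fact is standard.

\begin{lemma}\label{lem:sum}
$\Ss(M\#M')\cong\Ss(M)\#\Ss(M')$ and $\Ss^*(M\#M')\cong\Ss^*(M)\#\Ss^*(M')$.
\end{lemma}

\begin{proof}
Write $(M\#M')^\circ=M^\circ\cup R\cup M'^\circ$, where $R$ is a ball from which two smaller balls, centered on the axis of rotation, have been removed. Let $\Delta\subset R$ be a disk separating the two inner boundary spheres, with $\partial\Delta$ on the outer one. The 3--sphere $(\Delta\times S^1)\cup(\partial\Delta\times D^2)$ gives the first splitting. The diffeomorphism $(x,\theta)\mapsto(\rho_\theta x,\theta)$ of $R\times S^1$ restricts to $\tau$ on all three boundary components. It therefore trades a twist on the outer component for twists on the two inner ones, after which the same 3--sphere gives the second splitting.
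\end{proof}

\subsection{Handlebodies and trisections}

A link in a 3--dimensional handlebody $H$ is \emph{primitive} if it is isotopic to a union of disjoint curves $c_i\subset\partial H$ for which there are disjoint disks $D_j\subset H$ with $|c_i\cap\partial D_j|=\delta_{ij}$. Its components are then the cores of solid torus summands of $H$, so any Dehn surgery on it yields a handlebody of the same genus. A primitive knot is called a \emph{core}. Nielsen's generators of the automorphism group of $\pi_1(H)$ are induced by diffeomorphisms of $H$. Hence every primitive element of $\pi_1(H)$ or of $H_1(H)$ is represented by a core.

A \emph{$(g;k_1,k_2,k_3)$--trisection} of a closed, connected 4--manifold is a decomposition $X=X_1\cup X_2\cup X_3$ into \emph{sectors} $X_i\cong\natural^{k_i}(S^1\times B^3)$ whose pairwise intersections $H_{ij}=X_i\cap X_j$ are genus $g$ handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$. It is a \emph{$(g,k)$--trisection} if every $k_i$ equals $k$. We put the base point on $\Sigma$. Each map $\pi_1(X_i)\to\pi_1(X)$ is onto, and $\chi(X)=2+g-k_1-k_2-k_3$. This gives the bound of Chu and Tillmann~\cite{CT},
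\begin{equation}\label{eq:CT}
g(X)\ge\chi(X)-2+3\operatorname{rank}\pi_1(X).
\end{equation}
We allow unequal $k_i$ in the definition of $g(X)$, but every upper bound in Theorems~\ref{thm:en}--\ref{thm:stable} comes from a trisection with $k_1=k_2=k_3$.

Parameters add under connected sum, and $S^1\times S^3$ has a $(1,1)$--trisection. An \emph{$i$--stabilization} is the connected sum with the genus one trisection of $S^4$ that has $k_i=1$; see~\cite{MSZ}. It raises $g$ and $k_i$ by one, and the new generator of $\pi_1(X_i)$ is trivial in $\pi_1(X)$. We use two further facts.
\begin{itemize}
\item[(A)] Every Heegaard splitting of $\#^k(S^1\times S^2)$ is obtained by stabilizing the double of a genus $k$ handlebody~\cite{Haken,Wald}.
\item[(B)] Attaching a 2--handle to $\natural^k(S^1\times B^3)$ along a knot that meets some 2--sphere in the boundary transversely in one point yields $\natural^{k-1}(S^1\times B^3)$.
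\end{itemize}
For (B), the sphere is non-separating, so a diffeomorphism of the boundary takes it to the belt sphere of a 1--handle. This diffeomorphism extends over the interior~\cite{LP}, and the handles cancel.

\subsection{Presentations}

Call two finite presentations \emph{equivalent} if they are related by the following moves and their inverses.
\begin{itemize}
\item[(E1)] Replace a relator $R$ by a word that is conjugate to $R^{\pm1}$ in the group presented by the other relators.
\item[(E2)] Rewrite the relators in another basis of the free group.
\item[(E3)] Add a generator $t$ and a relator $tw^{-1}$, where $w$ is a word in the old generators.
\end{itemize}
This is stable Andrews--Curtis equivalence. If a generator occurs exactly once in some relator, then these moves eliminate the generator together with that relator.

A \emph{2--handlebody} is a manifold built from one 0--handle and some 1-- and 2--handles. Its handles determine a presentation of its fundamental group. A \emph{Heegaard presentation} for $M$ is one that comes from a 2--handlebody structure on $M^\circ$. It is balanced, meaning that it has as many relators as generators. We define $\en(M)$ to be the least number of generators in a presentation equivalent to a Heegaard presentation for $M$.

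\begin{lemma}[cf.~\cite{AC}]\label{lem:AC}
Let $W$ be a 5--dimensional 2--handlebody with presentation $\mathcal P$. If $\mathcal P'$ is equivalent to $\mathcal P$, then $W$ has a 2--handlebody structure with presentation $\mathcal P'$.
\end{lemma}

\begin{proof}
For (E1), let $W_0$ be the union of all handles except the one corresponding to $R$. Since $W_0$ is built from $\partial W_0$ with handles of index at least three, $\pi_1(\partial W_0)\cong\pi_1(W_0)$. So the attaching circle of the last handle is homotopic, hence isotopic, in the 4--manifold $\partial W_0$ to a circle reading the new word. Move (E2) is realized by sliding 1--handles, and (E3) by creating a canceling pair. For the inverse of (E3), isotope the attaching circles so that they read the given words letter by letter, and cancel.
\end{proof}

\subsection{Seifert manifolds}\label{sub:seifert}

Let $Q$ be a sphere with $m$ holes and boundary curves $c_1,\dots,c_m$, and let $f$ be the fiber of $Q\times S^1$. Filling along the slopes $\mu_i=\alpha_ic_i+\beta_if$ gives the Seifert manifold with invariants $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$. We call a Seifert manifold \emph{special} if it has base $S^2$ and an even number $m\ge4$ of exceptional fibers, of multiplicities $2,\dots,2,\alpha$ with $\alpha\ge3$ odd. After a change of section its invariants are
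$$(2,1),\dots,(2,1),(\alpha,\beta),$$
and we denote it by $M_m(\alpha,\beta)$. Killing $f$ and $c_m$ maps its first homology onto $(\Z/2)^{m-2}$, so
\begin{equation}\label{eq:rank}
r(M_m(\alpha,\beta))\ge m-2.
\end{equation}

\begin{theorem}[Boileau--Zieschang~{\cite[Theorem~1.1]{BZ}}]\label{thm:BZ}
Let $M$ be a closed Seifert manifold with $m$ exceptional fibers over an orientable surface of genus $\gamma$.
\begin{enumerate}
\item If $M$ is not special, then $r(M)=g(M)$. When $m\ge3$, this number is $2\gamma+m-1$.
\item The manifold $M_4(\alpha,\beta)$ has rank two, and has Heegaard genus three if $|3\alpha+2\beta|\ne1$.
\end{enumerate}
\end{theorem}

We recall the usual vertical handle structure. Suppose that the base has Euler characteristic $2-\epsilon$, and choose $m\ge2$ fibers that include all the exceptional ones. The exterior of the last fiber consists of $m-1$ fibered solid tori, joined along $m-2+\epsilon$ vertical annuli. Each annulus contributes a 1--handle and a 2--handle, and the last fiber contributes a 2--handle and a 3--handle. After the extra 0--handles are canceled, we have a Heegaard presentation with $\epsilon+m-1$ generators.

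For completeness, we deduce the case of a non-orientable base.

\begin{lemma}\label{lem:nonor}
If $M$ is a closed Seifert manifold over a non-orientable surface, then $r(M)=g(M)$.
\end{lemma}

\begin{proof}
Let the base have $\epsilon$ crosscaps, and let $m$ be the number of exceptional fibers. Suppose first that $m\ge2$. The orientation cover of the base induces a double cover $\widetilde M$, with base of genus $\epsilon-1$ and $2m$ exceptional fibers. Each multiplicity occurs an even number of times, so $\widetilde M$ is not special. Schreier's formula and Theorem~\ref{thm:BZ} give $2r(M)-1\ge r(\widetilde M)=2\epsilon+2m-3$. Hence $r(M)\ge\epsilon+m-1\ge g(M)$.

If $m\le1$, then $g(M)\le\epsilon+1$, and $M$ is obtained from the orientable circle bundle $M_0$ over the punctured base by filling along a slope $\alpha c+\beta f$, where $c$ bounds a section. Thus
$$\pi_1(M)=\langle a_1,\dots,a_\epsilon,f\mid a_ifa_i^{-1}f,\ (a_1^2\cdots a_\epsilon^2)^\alpha f^\beta\rangle.$$
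Suppose that a prime $p$ divides $\beta$. Let $G=(\Z/p)^\epsilon\rtimes\langle t\rangle$, where $t$ is an involution acting by inversion, and let $e_1,\dots,e_\epsilon$ be a basis of $(\Z/p)^\epsilon$. The assignments $f\mapsto e_1$, $a_1\mapsto t$, and $a_i\mapsto e_it$ for $i\ge2$ map $\pi_1(M)$ onto $G$. After Nielsen moves, a generating set of $G$ has just one element outside $(\Z/p)^\epsilon$, and the others must span $(\Z/p)^\epsilon$. So $r(M)\ge\epsilon+1$.

Finally, suppose that $\beta=\pm1$. The manifold $M_0$ is a union of two twisted $I$--bundles, each a handlebody of genus $\epsilon$, which meet $\partial M_0$ in annuli with core $c$. As $c$ is a longitude of the filling solid torus, this decomposition extends to a genus $\epsilon$ Heegaard splitting of $M$. Since $H_1(M)$ maps onto $(\Z/2)^\epsilon$, we have $r(M)\ge\epsilon$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

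\subsection{Surgery on a loop}

We prove Theorem~\ref{thm:loop} with an addendum that allows part~(2) to be iterated.

\begin{again}{Theorem~\ref{thm:loop}}
Suppose that $X$ has a $(g;k_1,k_2,k_3)$--trisection, put $F_i=\pi_1(X_i)$, and let $X'$ be obtained by surgery on a loop $\ell\subset X$, with either framing.
\begin{enumerate}
\item $X'$ has a $(g+2;k_1,k_2,k_3)$--trisection.
\item If $\ell$ is represented by a primitive element $u\in F_1$, then $X'$ has a $(g+1;k_1-1,k_2,k_3)$--trisection. The groups of its sectors can be identified with $F_1/\ncl u$, $F_2$ and $F_3$, so that their maps to $\pi_1(X')=\pi_1(X)/\ncl\ell$ are induced by the maps $F_i\to\pi_1(X)$.
\end{enumerate}
\end{again}

\begin{proof}
We begin with (2). By (A), the splitting $\partial X_1=H_{12}\cup H_{13}$ is a stabilization of the double of a handlebody $B$ of genus $k_1$, and $\pi_1(B)\to F_1$ is an isomorphism. Choose a curve $c_0\subset\partial B$ that represents $u$ and meets the boundary of a disk $D\subset B$ once. We may keep $c_0$ and $D$ away from the place where the splitting is stabilized. Then $c_0$ lies on $\Sigma$, and the double of $D$ is a sphere $S_1\subset\partial X_1$ with $S_1\cap H_{12}=D$.

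Perform a 2--stabilization at a point of $c_0\setminus\partial D$, keeping the same names for the pieces. The genus is now $g+1$. The new solid torus summands of $H_{12}$ and $H_{23}$ have a common meridian, so their meridian disks form a sphere $S_2\subset\partial X_2$. Reroute $c_0$ through the new punctured torus in $\Sigma$ so that it crosses this meridian once. Push the resulting curve into $H_{12}$ and call it $c$. Then $c$ is a core of $H_{12}$, and it meets each of $S_1$ and $S_2$ transversely in one point. The stabilization added only a 4--ball to $X_1$, so $c$ still represents $u$. We may therefore assume that $\ell=c$.

Let $\nu=S^1\times D^2$ be a neighborhood of $c$ in the interior of $H_{12}$. Take a neighborhood $\nu\times[-1,1]$ of $c$ in $X$, with $\nu\times[-1,0]\subset X_1$ and $\nu\times[0,1]\subset X_2$. Changing the product structure on $\nu$ by a full twist changes the framing of $c$ in $X$, so we may assume that this is the framing of the surgery. The sphere $\partial(D^2\times[-1,1])$ is the union of the disks $D_-$ and $D_+$ on which the last coordinate is non-positive and non-negative, respectively. The surgery replaces $\nu\times[-1,1]$ by $D^2\times(D_-\cup D_+)$. Put
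\begin{align*}
X_1'&=\overline{X_1\setminus(\nu\times[-1,0])}\cup(D^2\times D_-),\\
X_2'&=\overline{X_2\setminus(\nu\times[0,1])}\cup(D^2\times D_+),
\end{align*}
and $X_3'=X_3$. For $i=1,2$, the piece $X_i'$ is $X_i$ with a 2--handle attached along $c$. By (B), $X_1'\cong\natural^{k_1-1}(S^1\times B^3)$ and $X_2'\cong\natural^{k_2}(S^1\times B^3)$. The intersection $X_1'\cap X_2'$ is the result of Dehn surgery on the core $c$ of $H_{12}$, so it is a handlebody of genus $g+1$. The other intersections have not changed. This is the required trisection.

The statement about groups is clear for the first and third sectors. After stabilization the second sector has group $F_2*\langle b\rangle$, in which $c$ represents a conjugate of $b^{\pm1}w$ for some $w\in F_2$. Hence $F_2\to\pi_1(X_2')$ is an isomorphism. All of these identifications are induced by inclusions, so they commute with the maps to $\pi_1(X')$.

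For (1), represent $\ell$ by some $w\in F_1$, and perform a 1--stabilization, with new generator $a$. The element $aw$ is primitive in $F_1*\langle a\rangle$ and also represents $\ell$. Now apply (2).
\end{proof}

\begin{again}{Theorem~\ref{thm:en}}
The spin $\Ss(M)$ admits a $(3k,k)$--trisection with $k=\en(M)$.
\end{again}

\begin{proof}
A 2--handlebody structure on $M^\circ$ gives one on $M^\circ\times D^2$ with the same presentation. Equivalence preserves the property of being balanced, so by Lemma~\ref{lem:AC}, $M^\circ\times D^2$ is a 2--handlebody with $k$ 1--handles and $k$ 2--handles. Its boundary $\Ss(M)$ is therefore obtained by surgery on $k$ loops in $\#^k(S^1\times S^3)$, which has a $(k,k)$--trisection. Apply Theorem~\ref{thm:loop}(1) $k$ times.
\end{proof}

\subsection{Spare relators}

Passing to a smaller generating set normally costs extra relators. The next lemma shows that there is no cost if the presentation has enough relators that play no part in expressing the old generators in terms of the new ones.

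\begin{lemma}\label{lem:spare}
Let $\langle\mathbf y\mid\mathbf R\rangle$ be a presentation, with $p$ generators, of a group of rank $r$, and let $\langle\mathbf y^i\mid\mathbf R^i\rangle$, for $1\le i\le d$, be disjoint copies of it. Let $\mathbf z$ be a set of $q$ further generators, and let $\mathbf S$ be a list of at least $p$ words in all of these generators. Then
$$\langle\mathbf y^1,\dots,\mathbf y^d,\mathbf z\mid\mathbf R^1,\dots,\mathbf R^d,\mathbf S\rangle$$
is equivalent to a presentation with $dr+q$ generators.
\end{lemma}

\begin{proof}
We induct on $d$, the case $d=0$ being trivial. Write $\mathbf y^d=(y_1,\dots,y_p)$, and choose words $w_1,\dots,w_r$ in $\mathbf y^d$ that generate $\langle\mathbf y^d\mid\mathbf R^d\rangle$. Use (E3) to add generators $\mathbf x=(x_1,\dots,x_r)$ and relators $\mathbf T=(x_1w_1^{-1},\dots,x_rw_r^{-1})$. There are words $v_j$ in $\mathbf x$ such that $y_j=v_j$ modulo $\mathbf R^d$ and $\mathbf T$.

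Let $S_1,\dots,S_p$ be members of $\mathbf S$, and let $S_j^*$ be the result of substituting $v_l$ for $y_l$ in $S_j$, for all $l$. Modulo $\mathbf R^d$ and $\mathbf T$, we have
$$S_j=y_jv_j^{-1}S_j^*.$$
By (E1), we may replace each $S_j$ by the word on the right. This word contains $y_j$ once and contains no other letter of $\mathbf y^d$. So we can eliminate $y_1,\dots,y_p$ together with these $p$ relators.

The relators $\mathbf R^1,\dots,\mathbf R^{d-1}$ have not been touched. The number of other relators is now $|\mathbf S|-p+|\mathbf R|+r$. This is at least $|\mathbf S|$, because $p-|\mathbf R|$ is at most the first Betti number of $\langle\mathbf y\mid\mathbf R\rangle$, which is at most $r$. The inductive hypothesis applies, with $\mathbf z\cup\mathbf x$ in place of $\mathbf z$.
\end{proof}

\begin{again}{Theorem~\ref{thm:hyp}}
There are a constant $c<3$ and closed hyperbolic 3--manifolds $M$ of arbitrarily large Heegaard genus such that $g(\Ss(M))\le c\,g(M)$.
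\end{again}

\begin{proof}
We use two results of Li. First, there is a compact, irreducible, atoroidal 3--manifold $P$ with connected boundary whose rank $r$ is less than its Heegaard genus $p$~\cite[Theorem~1.2]{Li}. Second, for every $d\ge1$, a handlebody can be glued to the boundary connected sum $\natural^dP$ so as to give a closed hyperbolic manifold $M_d$ with $g(M_d)=dp$~\cite[Corollary~2.3 and the proof of Theorem~1.1]{Li}.

Let $h$ be the genus of $\partial P$. Since $P$ is irreducible and is not a ball, $h\ge1$. A minimal Heegaard splitting makes $P$ a 2--handlebody, with a presentation $\langle\mathbf y\mid\mathbf R\rangle$ on $p$ generators. We obtain $M_d^\circ$ from $\natural^dP$ by attaching $dh$ 2--handles. So $M_d$ has a Heegaard presentation of the form in Lemma~\ref{lem:spare}, with $q=0$ and $|\mathbf S|=dh$. For $d\ge p$, the lemma gives $\en(M_d)\le dr$. By Theorem~\ref{thm:en},
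$$g(\Ss(M_d))\le3dr=\frac{3r}{p}\,g(M_d).\qedhere$$
\end{proof}

Theorem~\ref{thm:loop}(2) lets us use the same device in any 4--manifold, one sector at a time.

\begin{proposition}\label{prop:absorb}
Suppose that $X$ has a $(g;k_1,k_2,k_3)$--trisection and that $\pi_1(X)$ has rank $r$. Let $Y$ be obtained from $\#^k(S^1\times S^3)$ by surgery on at least $k_1+k_2+k_3$ loops. Then $X\#Y$ has a $(g',r+k)$--trisection, where $g'=\chi(X\#Y)-2+3(r+k)$.
\end{proposition}

\begin{proof}
Give $Z=X\#(\#^k(S^1\times S^3))$ the connected sum trisection, and stabilize $r$ times in each sector. The group of the $i$th sector has a basis $\mathbf x^i\cup\mathbf y^i\cup\mathbf z^i$. Here the $r$ elements of $\mathbf x^i$ come from the stabilizations, the $k_i$ elements of $\mathbf y^i$ map to generators of $\pi_1(X)$, and the $k$ elements of $\mathbf z^i$ map to generators of $\pi_1(\#^k(S^1\times S^3))$. Multiplying the members of $\mathbf x^i$ by words in $\mathbf y^i$, we arrange that $\mathbf x^i$ maps to a generating set of $\pi_1(X)$. Each $y\in\mathbf y^i$ then has the same image in $\pi_1(Z)$ as some word $v_y$ in $\mathbf x^i$.

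Assign distinct surgery loops $\ell_y$ to the $k_1+k_2+k_3$ elements $y$. If $y\in\mathbf y^i$, represent $\ell_y$ by a word $w_y$ in $\mathbf z^i$. The element $yv_y^{-1}w_y$ is primitive in the group of the $i$th sector, and it also represents $\ell_y$. Surger $\ell_y$ using Theorem~\ref{thm:loop}(2) in that sector. The effect on the three bases is to delete $y$, and the remaining basis elements keep their images in the quotient group. So we can repeat the step until every $y$ has been deleted. Each sector then has a basis of size $r+k$. Surger the remaining loops using Theorem~\ref{thm:loop}(1). The genus of the result is determined by the Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The lower bounds follow from~\eqref{eq:known} and Grushko's theorem.

For (1), let $L$ have $n\ge3g(M)$ summands. By Lemma~\ref{lem:sum}, each of $\Ss(L)$ and $\Ss^*(L)$ is obtained by surgery on $n$ loops in $\#^n(S^1\times S^3)$. Apply Proposition~\ref{prop:absorb} to $\Ss(M)\#\Ss(L)$ and to $\Ss^*(M)\#\Ss^*(L)$, using Meier's $(3g(M),g(M))$--trisection of the first summand. We obtain trisections of genus $3(r(M)+n)=3r(M\#L)$.

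For (2), take a Heegaard presentation for $M$ with $g(M)$ generators. The union of $n$ copies is a Heegaard presentation for $\#^nM$. Apply Lemma~\ref{lem:spare} with $d=n-1$, using the last copy as $\langle\mathbf z\mid\mathbf S\rangle$. This gives $\en(\#^nM)\le(n-1)r(M)+g(M)$, and Theorem~\ref{thm:en} finishes the proof.
\end{proof}

\subsection{Spinning special Seifert manifolds}

\begin{proposition}\label{prop:specialspin}
If $M=M_m(\alpha,\beta)$, then $\en(M)=r(M)=m-2$.
\end{proposition}

\begin{proof}
By~\eqref{eq:rank}, it suffices to show that $\en(M)\le m-2$. In the vertical handle structure of Section~\ref{sub:seifert}, join the first $m-1$ solid tori in a chain. The group of the $i$th is generated by $s_i=c_i^{-1}$, and $f=s_i^2$. The exterior of the last fiber thus has the presentation
$$G=\langle s_1,\dots,s_{m-1}\mid s_1^2s_2^{-2},\dots,s_{m-2}^2s_{m-1}^{-2}\rangle.$$
A Heegaard presentation for $M$ is obtained by adding one relator, which represents the conjugacy class in $G$ of
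$$\mu=(s_{m-1}\cdots s_1)^\alpha f^\beta.$$

The element $f$ is central in $G$, and $G/\langle f\rangle$ is the free product of $m-1$ groups of order two. The words of even length in this quotient form the subgroup generated by the elements $x_i=s_is_1^{-1}$, for $2\le i\le m-1$. Since $(m-1)\alpha$ is odd, there are a word $w$ and an integer $j$ such that
$$\mu=w(x_2,\dots,x_{m-1})\,s_1f^j\quad\text{in }G.$$

We claim that the exponent sum $e$ of $x_2$ in $w$ is $-1$. Map $G$ to the infinite dihedral group $\langle a,b\mid a^2,b^2\rangle$ by sending $s_2$ to $b$ and every other $s_i$ to $a$. The right side above goes to $(ba)^ea$. Since $m-3$ and $\alpha$ are odd, $\mu$ goes to $(aba)^\alpha=aba=(ba)^{-1}a$. This proves the claim.

Now put $x_2'=x_2s_1^{-2j}$. The elements $s_1,x_2',x_3,\dots,x_{m-1}$ form a basis of the free group on the $s_i$. In $G$ we have $x_2'=x_2f^{-j}$, so the claim gives
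$$\mu=w(x_2',x_3,\dots,x_{m-1})\,s_1.$$
By (E1) and (E2), we may take this word as the last relator and pass to the new basis. The generator $s_1$ occurs once in it, and can be eliminated.
\end{proof}

\subsection{Twisted-spins and circle bundles}

The proof of Theorem~\ref{thm:en} does not apply to $\Ss^*(M)$, so we take another route. We show that $\Ss^*(M)$ is one surgery away from every circle bundle over $M$. When $M$ is special, one of these bundles also fibers over a 3--manifold of Heegaard genus $r(M)$.

Let $K\subset M$ be a knot, with exterior $P$, and let $T=\partial P$. Write $\rho_\theta$ also for the rotation of $T$ in the meridional direction, and put
$$E_K=(P\times S^1)\cup_\rho(T\times D^2),\qquad\rho(x,\theta)=(\rho_\theta x,\theta).$$
Recall that a filling of a 3--torus boundary by $T^2\times D^2$ is determined by the primitive homology class that it kills. Here that class is the meridian of $K$ plus or minus the $S^1$ factor. So $E_K$ is the total space of the principal circle bundle over $M$ whose Euler class is dual to $\pm[K]$. Every principal circle bundle over $M$ arises in this way.

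\begin{lemma}\label{lem:fiber}
If $E$ is a principal circle bundle over $M$, then $\Ss^*(M)$ is obtained by surgery on a loop in $E$.
\end{lemma}

\begin{proof}
Write $E=E_K$. Split $N(K)$ as $(D^2\times J)\cup(D^2\times J')$, for two arcs $J$ and $J'$, and let $M^\circ=P\cup(D^2\times J)$. We may take $\tau$ to rotate the sphere $\partial(D^2\times J')$ about $K$. Then $\Ss^*(M)$ is the union of
$$(P\times S^1)\cup_\rho(\partial D^2\times J'\times D^2)
\quad\text{and}\quad
(D^2\times J\times S^1)\cup_\tau(D^2\times\partial J\times D^2).$$
The first piece is the complement in $E_K$ of $\partial D^2\times J\times D^2\cong S^1\times B^3$. The rotation of $D^2\times\partial J$ extends over $D^2\times J$, so the second piece is diffeomorphic to $D^2\times S^2$.
\end{proof}

\begin{proposition}\label{prop:bundle}
If $K$ is a core of one of the handlebodies in a genus $k$ Heegaard splitting of $M$, then $E_K$ has a $(3k-2,k)$--trisection.
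\end{proposition}

\begin{proof}
There is a union $\sigma$ of $k-1$ proper arcs in $P$ whose exterior is a genus $k$ handlebody. Thus $P$ is a 2--handlebody with $k$ 1--handles, in which the arcs of $\sigma$ are the cocores of the 2--handles. Let $\sigma'$ and $\sigma''$ be parallel copies of $\sigma$, with $\sigma''$ between $\sigma$ and $\sigma'$. Take a collar $T\times[0,1]$, with $T\times\{1\}=\partial P$, that meets all of these arcs in vertical segments. We arrange that their endpoints lie on distinct meridians of $T$.

The manifold $E_K$ is the open book with page $P$ whose monodromy $\varphi$ is the identity off the collar and is $(x,s)\mapsto(\rho_{2\pi s}x,s)$ on it, for a suitable direction of rotation. Cutting along two pages gives
$$E_K=V\cup(Y\times[-1,1])\cup V',\qquad Y=P^+\cup_TP^-.$$
Here $P^\pm$ are copies of $P$, and $V$ and $V'$ are copies of $P\times I$. The boundary of $V$ is identified with $Y$ by the identity. The boundary of $V'$ is identified with $Y$ by the identity on $P^+$ and by $\varphi$ on $P^-$. Each of $V$ and $V'$ is obtained from $\natural^k(S^1\times B^3)$ by attaching $k-1$ 2--handles. Using $\sigma$ for $V$ and $\sigma'$ for $V'$, the belt circles of these handles form the disjoint links
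$$L=\sigma^+\cup\sigma^-\quad\text{and}\quad L'=(\sigma')^+\cup\varphi(\sigma')^-$$
in $Y$. A superscript indicates the copy of $P$ in which a set lies.

Let $B_0$ be the exterior of $(\sigma'')^-$ in $P^-$, and put
$$B=B_0\cup N(\sigma\cup\sigma')^+,\qquad A=\overline{Y\setminus B}.$$
Then $B$ is a genus $k$ handlebody with $2(k-1)$ 1--handles attached. Since $\sigma'$ is parallel to $\sigma$, the exterior of $(\sigma\cup\sigma')^+$ in $P^+$ is a handlebody of genus $2k-1$, and $A$ is obtained from it by attaching $k-1$ 1--handles. So $Y=A\cup B$ is a Heegaard splitting of genus $3k-2$.

We claim that $L\cup L'$ is primitive in $B$. Choose a function $\eta\colon T\to[0,1]$ that is constant on meridians, equals one on the meridians through $\partial\sigma'$, and vanishes on those that meet $\partial\sigma$ or $N(\sigma'')$. The map $(x,s)\mapsto(\rho_{2\pi s\eta(x)}x,s)$ of the collar defines a diffeomorphism of $B_0$ that carries $\sigma\cup\sigma'$ to $\sigma\cup\varphi(\sigma')$. The arcs of $\sigma\cup\sigma'$ are parallel into $\partial B_0$ along disjoint disks, so the same is true of $\sigma\cup\varphi(\sigma')$. Each component of $L\cup L'$ consists of one of these arcs and the core of its own 1--handle of $B$. The cocores of these 1--handles are the dual disks needed for the claim.

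We finish with the usual passage from handles to a trisection~\cite{GK,MSZ}. Let $U\subset V$ and $U'\subset V'$ be the unions of the 0-- and 1--handles, and put
$$X_1=U\cup(A\times[-1,0]),\qquad X_3=U'\cup(A\times[0,1]).$$
Both are diffeomorphic to $\natural^k(S^1\times B^3)$. Let $X_2$ be the union of $B\times[-1,1]$ with the 2--handles of $V$ and $V'$. Seen from $B\times[-1,1]$, these handles are attached along $L\times\{-1\}$ and $L'\times\{1\}$. By the claim they cancel $2(k-1)$ of its $3k-2$ 1--handles, so $X_2\cong\natural^k(S^1\times B^3)$. Finally, $X_1\cap X_3=A\times\{0\}$, while $X_1\cap X_2$ and $X_2\cap X_3$ are obtained from $B$ by Dehn surgery on $L$ and $L'$, respectively. All three are handlebodies bounded by $\partial B\times\{0\}$.
\end{proof}

\begin{proposition}\label{prop:specialtwist}
If $M=M_m(\alpha,\beta)$, then $\Ss^*(M)$ has a $(3k,k)$--trisection with $k=m-2$.
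\end{proposition}

\begin{proof}
The number $(m+1)\alpha+2\beta$ is odd, so there is an integer $n$ such that $\beta'=\beta+2n$ satisfies
\begin{equation}\label{eq:unit}
(m+1)\alpha+2\beta'=\pm1.
\end{equation}
Put $(n_1,\dots,n_m)=(1,0,\dots,0,n)$. Let $\theta$ be the class of the last factor of $Q\times S^1\times S^1$. Form $E$ by filling the boundary of this manifold with $m$ copies of $T^2\times D^2$, killing the classes
$$\alpha_ic_i+\beta_if+n_i\theta,$$
where the $(\alpha_i,\beta_i)$ are the invariants of $M$. Then $E$ is a principal circle bundle over $M$ with fiber $\theta$. Change the basis of the torus from $(f,\theta)$ to $(f,\theta')$, where $\theta'=\theta-2f$. The killed classes become
$$\alpha_ic_i+(\beta_i+2n_i)f+n_i\theta'.$$
So $E$ is also a principal circle bundle, with fiber $\theta'$, over the Seifert manifold $M'$ with invariants
$$(2,3),(2,1),\dots,(2,1),(\alpha,\beta').$$
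Note that $\alpha$ and $\beta'$ are coprime by~\eqref{eq:unit}. The Euler class of this second bundle is dual to $\xi=[K_1]+n[K_m]$, where $K_i\subset M'$ is the suitably oriented core of the $i$th filling torus.

The manifold $M'$ has a Heegaard splitting of genus $m-2$. This is the horizontal splitting found in~\cite{BZ}, and we recall its construction. Define a homomorphism from the first homology of the exterior of $K_m$ to $\Z$ by
$$f\mapsto2,\qquad c_1\mapsto-3,\qquad c_i\mapsto-1\ \ (1<i<m),\qquad c_m\mapsto m+1.$$
It is nonzero on $f$, so it is induced by a fibration over the circle that is transverse to the Seifert fibers. The fiber surface is the double cover of a disk branched at $m-1$ points, so it has genus $(m-2)/2$ and connected boundary. By~\eqref{eq:unit}, the meridian $\alpha c_m+\beta'f$ maps to $\pm1$. Thus $K_m$ is the binding of an open book on $M'$, and two pages form a Heegaard surface of genus $m-2$.

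Next, $H_1(M')$ has order
$$2^{m-1}\alpha\left|\frac{m+1}2+\frac{\beta'}\alpha\right|=2^{m-2}.$$
Its quotient by $f$ and $c_m$ is
$$\langle c_1,\dots,c_{m-1}\mid 2c_i=0,\ c_1+\dots+c_{m-1}=0\rangle\cong(\Z/2)^{m-2}.$$
Hence $H_1(M')$ equals this quotient, and $f=c_m=0$ in it. It follows that $[K_m]=0$. Also $[K_1]=uc_1+vf$ with $2v-3u=\pm1$, so $u$ is odd. Therefore $\xi=c_1\ne0$.

Let $H$ be one of the handlebodies of the genus $m-2$ splitting. The surjection $\Z^{m-2}\cong H_1(H)\to H_1(M')\cong(\Z/2)^{m-2}$ has kernel $2H_1(H)$. So $\xi$ is the image of a nonzero vector with entries in $\{0,1\}$. This vector is primitive, and is represented by a core $K$ of $H$. Thus $E\cong E_K$, which has a $(3k-2,k)$--trisection by Proposition~\ref{prop:bundle}. Since $E$ is a principal circle bundle over $M$, Lemma~\ref{lem:fiber} and Theorem~\ref{thm:loop}(1) give a $(3k,k)$--trisection of $\Ss^*(M)$.
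\end{proof}

\begin{again}{Theorem~\ref{thm:seifert}}
Suppose that each prime summand of $M$ is Seifert fibered or has rank equal to its Heegaard genus. Then $g(\Ss(M))=g(\Ss^*(M))=3r(M)$.
\end{again}

\begin{proof}
By~\eqref{eq:known}, it suffices to find $(3r(M),r(M))$--trisections. By Lemma~\ref{lem:sum} and Grushko's theorem, we may assume that $M$ is prime. If $r(M)=g(M)$, then Meier's theorem provides them. Otherwise $M$ is special, by Theorem~\ref{thm:BZ} and Lemma~\ref{lem:nonor}. In that case Theorem~\ref{thm:en} and Proposition~\ref{prop:specialspin} handle $\Ss(M)$, and Proposition~\ref{prop:specialtwist} handles $\Ss^*(M)$.
\end{proof}

\section{Corollaries, examples, and questions}\label{sec:cor}

\subsection{The size of the saving}

\begin{corollary}
For every $n\ge1$, there are infinitely many 3--manifolds $M$ with $g(M)=3n$ and $g(\Ss(M))=g(\Ss^*(M))=6n$.
\end{corollary}

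\begin{proof}
Take a connected sum of $n$ manifolds $M_4(\alpha,\beta)$ with $|3\alpha+2\beta|\ne1$. Rank and Heegaard genus are additive~\cite{Haken}, so Theorems~\ref{thm:BZ}(2) and~\ref{thm:seifert} apply.
\end{proof}

For example, let $M$ have invariants $(2,1),(2,1),(2,1),(3,1)$. It has Heegaard genus three, so Meier's trisections have genus at least nine. A minimal trisection of $\Ss(M)$ has genus six, and comes from two surgeries on $\#^2(S^1\times S^3)$. For $\Ss^*(M)$, we take $n=-4$ in Proposition~\ref{prop:specialtwist}. The auxiliary manifold $M'$ has invariants $(2,3),(2,1),(2,1),(3,-7)$ and Heegaard genus two. The common circle bundle over $M$ and $M'$ has a $(4,2)$--trisection, and one surgery gives a minimal trisection of $\Ss^*(M)$, again of genus six.

\subsection{Additivity}

It is not known whether $g(X\#X')=g(X)+g(X')$ for all closed 4--manifolds; see~\cite[Section~1.3]{LM} and~\cite{AZ}.

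\begin{corollary}\label{cor:add}
If Question~\ref{q:main} has a negative answer, then trisection genus is not additive under connected sum.
\end{corollary}

\begin{proof}
Suppose that $g(\Ss(M))>3r(M)$, and let $L$ be a sum of $n=3g(M)$ lens spaces. Then $g(\Ss(L))=3n$, while $g(\Ss(M)\#\Ss(L))=3r(M)+3n$ by Theorem~\ref{thm:stable}(1). The same argument applies to $\Ss^*$.
\end{proof}

Proposition~\ref{prop:absorb} with $k=0$ also shows, with an explicit number of summands, that~\eqref{eq:CT} is stably an equality for every 4--manifold.

\begin{corollary}
If $X$ has a $(g;k_1,k_2,k_3)$--trisection and $n\ge k_1+k_2+k_3$, then
$$g\bigl(X\#(\#^n(S^2\times S^2))\bigr)=\chi(X)+2n-2+3\operatorname{rank}\pi_1(X).$$
\end{corollary}

\subsection{What remains open}

By Theorem~\ref{thm:en}, the half of Question~\ref{q:main} that concerns spins would follow from a positive answer to the next question. It is a weak form of a question of Montesinos~\cite{Mont}.

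\begin{question}
Is $\en(M)=r(M)$ for every closed, connected, orientable 3--manifold $M$?
\end{question}

Some input of this kind is unavoidable. If $g(\Ss(M))=3r$, where $r=r(M)$, then a minimal trisection is a $(3r,r)$--trisection. Its handle decomposition~\cite{GK} presents $\pi_1(M)$ with $r$ generators and $2r$ relators. We do not know that such a presentation always exists. Indeed, it is open whether the Heegaard genus of a closed hyperbolic 3--manifold is bounded by any function of its rank; see~\cite{Zev}.

For the manifolds in Theorem~\ref{thm:hyp}, we have only an upper bound, and only for the spin.

\begin{question}
Is $g(\Ss^*(M))\le3\en(M)$ for every $M$? Is there a closed hyperbolic 3--manifold with $g(\Ss^*(M))<3g(M)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} J.~J. Andrews and M.~L. Curtis, \emph{Free groups and handlebodies}, Proc. Amer. Math. Soc. 16 (1965), 192--195.

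\bibitem{Aranda} R. Aranda, \emph{Minimal genus four manifolds}, arXiv:1901.10033.

\bibitem{AM} R. Aranda and J. Moeller, \emph{Diagrams of $\star$--trisections}, 2022.

\bibitem{AZ} R. Aranda and A. Zupan, \emph{Manifolds with weakly reducible genus-three trisections are standard}, arXiv:2503.04607.

\bibitem{BZ} M. Boileau and H. Zieschang, \emph{Heegaard genus of closed orientable Seifert 3--manifolds}, Invent. Math. 76 (1984), 455--468.

\bibitem{CT} M. Chu and S. Tillmann, \emph{Reflections on trisection genus}, arXiv:1809.04801.

\bibitem{Dissler} R. Dissler, \emph{Relative multisections of higher-dimensional manifolds with boundary}, arXiv:2608.22407.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. 20 (2016), 3097--3132.

\bibitem{Gluck} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962), 308--333.

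\bibitem{Haken} W. Haken, \emph{Some results on surfaces in 3--manifolds}, in: Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{Isl} G. Islambouli, \emph{Nielsen equivalence and trisections}, Geom. Dedicata 214 (2021).

\bibitem{KS} M. Kegel and F. Schm\"aschke, \emph{Trisecting a 4--dimensional book into three chapters}, arXiv:2304.12250.

\bibitem{LM} P. Lambert-Cole and J. Meier, \emph{Bridge trisections in rational surfaces}, J. Topol. Anal. 14 (2022).

\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4--dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{Li} T. Li, \emph{Rank and genus of 3--manifolds}, J. Amer. Math. Soc. 26 (2013), 777--829; arXiv:1106.6302.

\bibitem{Meier} J. Meier, \emph{Trisections and spun 4--manifolds}, arXiv:1708.01214.

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. 144 (2016), 4983--4997.

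\bibitem{Mont} J.~M. Montesinos, \emph{Note on a result of Boileau--Zieschang}, in: Low-dimensional Topology and Kleinian Groups, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 241--252.

\bibitem{SW} J. Schultens and R. Weidmann, \emph{On the geometric and the algebraic rank of graph manifolds}, Pacific J. Math. 231 (2007), 481--510.

\bibitem{Wald} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3--Sph\"are}, Topology 7 (1968), 195--203.

\bibitem{Zev} M. Zevenbergen, \emph{Arithmetic hyperbolic manifolds with bounded rank}, arXiv:2610.18841.

\end{thebibliography}

\end{document}
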